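\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\H{{\rm H}}
\def\A{{\rm A}}
\def\D{{\rm D}}
\def\E{{\rm E}}
\def\Aut{{\rm Aut}}
\def\g{\mathfrak g}
\def\reg{{\rm reg}}
\def\rs{{\rm rs}}
\def\halm{\ \vrule height1ex width.9ex depth.1ex}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\ }
\begin{document}
\title{Odd torsion and commutativity of R-equivalence\\
in exceptional algebraic groups over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an absolutely almost simple group of type $^{3,6}\D_4$, $\E_6$,
$\E_7$ or $\E_8$ over a field $k$ of characteristic 0. Suppose that $G$
becomes isotropic over a quadratic extension, with anisotropic kernel not of
type $2\A_2$, $\A_5$, $\E_6$ or $\E_7$. We prove that the group $G(k)/R$ of
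R-equivalence classes is an elementary abelian 2-group. The main step is a
criterion for the absence of $p$-torsion in $G(k)/R$ which does not use norm
maps on this group. We also give a group of type $\E_8$, split by a quadratic
extension, for which $G(k)/R$ is non-trivial.
\end{abstract}

\noindent{\bf Introduction.}
Let $G$ be a connected reductive group over a field $k$. When $G$ is a torus,
$G(k)/R$ was computed by Colliot-Th\'el\`ene and Sansuc [CTS]. When $k$ is a
number field, Th\v{a}\'ng [T] reduced its computation to the cases of tori and
of simply connected groups, and conjectured that it is trivial for the latter.
This conjecture follows from the Margulis--Platonov conjecture, a proof of
which is announced in [O]. For other fields he asked whether $G(k)/R$ is finite
when $k$ is finitely generated, and whether it has norm maps.

Over a general field a more basic question is open: is $G(k)/R$ commutative
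([G], Question 7.5(1))? For many classical groups a positive answer can be read
off from explicit formulas ([V], [M], [CM]). For exceptional groups, the
results that I know of need either a special ground field ([CGP], [C]) or a
special kind of group, mostly an isotropic one ([G], [PTW], [ACP], [Tha]). For
non-reductive groups in positive characteristic the answer is negative [Sc].

The difficulty in exceptional types lies in the torsion of odd order. Suppose
that $G$ is split by a quadratic extension. If there were norm maps on
$G(k)/R$, this group would be killed by 2, hence commutative. No such maps are
known. The maximal tori of $G$ do have norm maps, but they only show that
$G(k)/R$ is killed by the order of the automorphism group of the root system.

In this paper we remove the odd torsion by another method. We construct a
$G$-equivariant $G$-torsor on the set of regular elements of the Lie algebra,
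and compute the action of $g \in G(k)$ on it in two ways. The comparison shows
that the class of $g$ is a $p$-th power (Theorem 3.1). The main result is
Theorem 4.1, stated in the abstract. It applies to groups which are anisotropic
over $k$, and needs no hypothesis on $k$ other than the characteristic. For
instance it covers the groups of types $\E_7$ and $\E_8$ which are split by a
quadratic extension, and the groups of type $\E_6$ which are split by an
extension of degree prime to 3. By Theorem 5.1, the groups $G(k)/R$ in question
can be non-trivial.

This is a partial answer. We do not prove commutativity for all exceptional
groups, and we do not settle the finiteness problem of [T]. The paper is
divided as follows.

\medskip\noindent
1. Some known facts.\\
2. R-equivalence in maximal tori.\\
3. A criterion for the absence of $p$-torsion.\\
4. An application to exceptional groups.\\
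5. An example of type $\E_8$.\\
6. Remarks and problems.

\medskip\noindent
{\it Notation.} All fields have characteristic 0. We write $RG(k)$ for the
normal subgroup of elements of $G(k)$ which are R-equivalent to 1, and $[g]$
for the class of $g$ in $G(k)/R = G(k)/RG(k)$. For a semisimple group $G$, we
denote by $Z$ its centre, by $\Phi$ its absolute root system, by $W$ its Weyl
group and by $\g$ its Lie algebra. The open sets of regular and of regular
semisimple elements of $\g$ are $\g^{\reg} \supset \g^{\rs}$, and the adjoint
action is written $x \mapsto gx$. The coroot and coweight lattices are
$Q^\vee \subset P^\vee$. The cocharacter lattice of a torus $T$ is $X_*(T)$,
and $R_{L/k}$ is the Weil restriction.

\section{Some known facts}

\st{1.1. Lemma.} {\it Let $G$ be a connected reductive $k$-group.

$1)$ If $U$ is an open subset of an affine space and $f : U \to G$ is a
$k$-morphism, then $f(U(k))$ lies in one R-equivalence class.

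$2)$ Every R-equivalence class is Zariski dense in $G$.}

\pf For 1), restrict $f$ to the line through two given points. Since $G$ is
unirational, there is a dominant $f$ as in 1). So one class is dense, and the
others are its translates. \halm

\st{1.2. Proposition.} ([CTS], [V]) {\it Let $T$ be a torus over a field $F$.

$1)$ If $F'/F$ has degree $d$, the kernels of $T(F)/R \to T(F')/R$ and of
$\H^1(F,T) \to \H^1(F',T)$ are killed by $d$.

$2)$ If $\dim T \le 2$, then $T$ is rational over $F$.}

\medskip
Let $G$ be semisimple. The Galois group acts on the lattice of a maximal torus
$T$ through $\Aut(\Phi)$, so $T(k)/R$ and $\H^1(k,T)$ are killed by
$|\Aut(\Phi)|$. By Lemma 1.1 every class in $G(k)/R$ contains a regular
semisimple element. This gives the following.

\st{1.3. Corollary.} {\it If $G$ is semisimple, $G(k)/R$ is the union of the
images of the groups $T(k)/R$, where $T$ runs over the maximal $k$-tori of $G$.
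In particular its exponent divides $|\Aut(\Phi)|$.}

\medskip
Let $\chi : \g \to \mathfrak c = \g/\!/G$ be the adjoint quotient. Let
$J \subset G \times \g^{\reg}$ be the group scheme whose fibre $J_x$ is the
centralizer of $x$.

\st{1.4. Theorem.} (Kostant [K]; see also [N], 1.2, 1.3 and 2.1)
{\it Let $G$ be semisimple.

$1)$ The complement of $\g^{\reg}$ in $\g$ has codimension at least $2$, and
$J$ is a smooth commutative group scheme over $\g^{\reg}$.

$2)$ If $G$ is quasi-split, $\chi$ has a section
$\kappa : \mathfrak c \to \g^{\reg}$. The morphism
$$G \times \mathfrak c \to \g^{\reg}, \quad (\gamma,a) \mapsto \gamma\kappa(a),$$
is smooth and surjective. Hence it is a torsor under $J$, which acts by left
multiplication on $\gamma$.}

\st{1.5. Theorem.} (Raghunathan--Ramanathan [RR]) {\it Let $G$ be a connected
reductive group over a field $F$ of characteristic $0$. Every $G$-torsor over
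the affine line ${\bf A}^1_F$ is the pull-back of a torsor over $F$.}

\section{R-equivalence in maximal tori}

\st{2.1. Lemma.} {\it Let $T$ be an $F$-torus and $X = X_*(T)$. Suppose that
the Galois group acts on $X$ through a finite group
$\Lambda \subset {\rm GL}(X)$. Let $S$ be a Sylow $p$-subgroup of $\Lambda$,
and let $X \to X' \to X$ be maps of $S$-lattices whose composite is
multiplication by $r$.

$1)$ Suppose that every torus with lattice $X'$ and Galois action through $S$
is rational. Then $r$ kills the $p$-primary part of $T(F)/R$.

$2)$ If $X'$ is a permutation lattice, then $r$ kills the $p$-primary parts of
both $T(F)/R$ and $\H^1(F,T)$.}

\pf After conjugating $S$, we may assume that it contains a Sylow $p$-subgroup
of the image of the Galois group. By 1.2 we may replace $F$ by the fixed field
of this subgroup. Then the $r$-th power map of $T$ factors through a rational
torus $T'$, and $T'(F)/R = 1$. In case 2) the torus $T'$ is induced, so that
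$\H^1(F,T') = 0$ as well. \halm

\st{2.2. Proposition.} {\it Let $T$ be a maximal torus of an absolutely almost
simple $F$-group of type $\D_4$, $\E_6$, $\E_7$ or $\E_8$. The $2$-primary part
of $T(F)/R$ is killed by $2$. In type $\E_8$, the $3$-primary part is killed
by $3$.}

\pf We apply Lemma 2.1, with $\Lambda$ the image of the Galois group. Consider
the sets $\{\pm\beta_1, \dots, \pm\beta_q\}$ formed by $q$ mutually orthogonal
pairs of roots, where $q = 4, 4, 7, 8$ in the four types. There are
respectively 3, 135, 135 and 2025 such sets. These numbers are odd, so a Sylow
2-subgroup $S$ stabilizes one of the sets. Then $S$ commutes with the
involution $w = s_{\beta_1} \cdots s_{\beta_q}$. For $\lambda \in X$ we have
$$2\lambda = \sum_i \langle \beta_i, \lambda \rangle \beta_i^\vee
+ (\lambda + w\lambda).$$
Thus multiplication by 2 factors through the $S$-lattice
$$X' = \Big(\bigoplus_i {\bf Z}\beta_i^\vee\Big) \oplus X^w .$$
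The first summand gives a product of Weil restrictions of one-dimensional tori,
and the second has rank at most 2. The corresponding tori are rational by 1.2.

In type $\E_8$ there are 11200 subsystems of type $4\A_2$, so a Sylow
3-subgroup stabilizes one of them. Its coroot lattice $X'$ satisfies
$3X \subset X' \subset X$, and gives a product of Weil restrictions of
two-dimensional tori. \halm

\medskip
For odd $p$ we use tori which lie in parabolic subgroups. Let $I$ be a proper
subset of the set of simple roots. The stabilizer in $\Aut(\Phi)$ of the
parabolic set of roots defined by $I$ is
$$\Lambda_I = W_I \rtimes D_I ,$$
where $W_I$ is the Weyl group of $I$ and $D_I$ is the group of diagram
automorphisms which preserve $I$.

\st{2.3. Proposition.} {\it Let $X = Q^\vee$ or $P^\vee$, and let $p$ be an odd
prime. Assume one of the following.

$a)$ $\Phi$ is of type $\E_6$, $\E_7$ or $\E_8$, and each component of $I$ is
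of type $\A_1$, $\A_3$ or $\D_n$.

$b)$ $\Phi$ is of type $\D_4$ and $I$ is stable under triality.

$c)$ $\Phi$ is of type $\E_8$ and $p \ge 5$.

\noindent
Let $S$ be a Sylow $p$-subgroup of $\Lambda_I$. Then $X$ contains a permutation
$S$-sublattice of finite index prime to $p$.}

\pf $a)$ Since $D_I$ is a 2-group, we have $S \subset W_I$. Let
$Q_I^\vee \subset P_I^\vee$ be the coroot and coweight lattices of $I$. The
quotient of $X$ by $Q_I^\vee \oplus X^{W_I}$ embeds in $P_I^\vee/Q_I^\vee$,
which is a 2-group. For a component of type $\D_n$, including $\A_3 = \D_3$,
the coroot lattice contains the lattice spanned by the usual vectors
$2e_1, \dots, 2e_n$, with index a power of 2. Hence $X$ has a sublattice of
2-power index with a basis that $W_I$ permutes up to sign. An element of odd
order cannot send a non-zero vector to its negative. So, after changing some
signs, $S$ permutes this basis.

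$b)$ Here $I$ is empty, or is the central vertex, or consists of the three
outer vertices. So $W_I$ is a 2-group, and we may take for $S$ the group of
diagram automorphisms of order dividing 3. It permutes the simple coroots,
which span a sublattice of index 1 or 4.

$c)$ We may assume that $p$ divides the order of $\Lambda_I = W_I$. Since $I$
has at most 7 vertices, $p$ is 5 or 7, the group $S$ has order $p$, and $I$
contains a subdiagram of type $\A_{p-1}$. We may take $S$ in the Weyl group of
this subdiagram. All subdiagrams of type $\A_{p-1}$ in $\E_8$ are conjugate
under $W$, and one of them lies in $\D_7$. So the assertion follows from $a)$
with $I = \D_7$. \halm

\section{A criterion for the absence of $p$-torsion}

\st{3.1. Theorem.} {\it Let $G$ be a semisimple $k$-group and $p$ a prime. Let
$Y$ be a $k$-rational variety with an action of $G$, and let
$\xi : Y \to \g^{\rs}$ be a dominant $G$-equivariant morphism. For a field
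extension $F/k$ and $y \in Y(F)$, let $T_y = J_{\xi(y)}$, a maximal $F$-torus
of $G$. Assume that there is an integer $e \ge 1$, prime to $p$, which kills
$$\H^1(F,T_y), \qquad \H^1(F,T_y/Z), \qquad T_y(F)/R$$
for all $F$ and $y$. Then every element of $G(k)/R$ is a $p$-th power, and
$G(k)/R$ has no element of order $p$.}

\medskip
The hypothesis concerns only the tori $T_y$. The other maximal tori of $G$ are
not restricted, and a given class in $G(k)/R$ is not assumed to come from any
$T_y(k)$.

\pf
\step{Step 1. $G$ is quasi-split over an extension $k'/k$ of finite degree $d$
prime to $p$.}

Let $y \in Y(k)$ and $x = \xi(y)$. Let $G^*$ be the quasi-split inner form of
$G$. An inner twisting identifies the adjoint quotients of the two Lie algebras
over $k$. By 1.4 there is a regular $k$-point $x^*$ of the Lie algebra of $G^*$
with the same image in $\mathfrak c$ as $x$. The isomorphisms $G^* \to G$ in
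the given inner class which carry $x^*$ to $x$ form a $k$-torsor under $T_y/Z$.
Its class is killed by $e$. Over the fixed field of a Sylow pro-$p$-subgroup of
${\rm Gal}(\bar k/k)$ it is also killed by a power of $p$, so it vanishes
there. Hence it vanishes over a finite subextension $k'$.

\step{Step 2. Construction of equivariant torsors on $\g^{\reg}$.}

Let $\kappa$ be a section as in 1.4, defined over $k'$. Take the torsor of 1.4
over $\g^{\reg}_{k'}$, and let ${\cal R}$ be its Weil restriction to
$\g^{\reg}$. For a $k$-algebra $B$ and $x \in \g^{\reg}(B)$, we have
$${\cal R}_x(B) = \{\gamma \in G(B \otimes_k k') :
\gamma\kappa(\chi(x)) = x\}.$$
It is a torsor under the Weil restriction $J'$ of $J_{k'}$. Left multiplication
by $g \in G$ maps ${\cal R}_x$ to ${\cal R}_{gx}$, because $\chi(gx) = \chi(x)$.
Since $J$ is commutative, there is a norm homomorphism $N : J' \to J$. It
commutes with conjugation by $G$, and $N(t) = t^d$ for $t$ in $J$.

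For $m \ge 1$, let ${\cal E}_m$ be the $G$-torsor over $\g^{\reg}$ obtained
from ${\cal R}$ by the homomorphism $N^m : J' \to J \subset G \times \g^{\reg}$.
Locally for the \'etale topology its points over $x$ are the classes
$(\gamma,h)$, with $\gamma \in {\cal R}_x$ and $h \in G$, for the relation
$$(\tau\gamma, h) = (\gamma, N(\tau)^m h), \qquad \tau \in J'_x . \leqno{(1)}$$
The torsor structure is right multiplication on $h$. The formula
$$g \cdot (\gamma,h) = (g\gamma, gh) \leqno{(2)}$$
respects (1). It defines a left action of $G$ on ${\cal E}_m$, which lifts the
adjoint action and commutes with the torsor structure.

Since $J_x$ is commutative, each $t \in J_x$ defines an automorphism
$j(t) : (\gamma,h) \mapsto (\gamma,th)$ of the fibre of ${\cal E}_m$ at $x$. By
(1) and (2) we have $t \cdot (\gamma,h) = (\gamma, t^{dm+1}h)$. In other words,
$$t \in J_x \hbox{ acts on the fibre at } x \hbox{ as } j(t)^{dm+1}.
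\leqno{(3)}$$

The classes $(\gamma,t)$ with $t \in J_x$ form a $J$-torsor
${\cal F}_m \subset {\cal E}_m$, whose class is $m$ times that of ${\cal F}_1$.
The group $G$ acts on it by $g * (\gamma,t) = (g\gamma, gtg^{-1})$, and in
${\cal E}_m$ we have
$$g \cdot f = (g * f)\,g \qquad (f \in {\cal F}_m). \leqno{(4)}$$
For $r \ge 1$, the formula $\pi_r(\gamma,t) = (\gamma,t^r)$ defines a morphism
$\pi_r : {\cal F}_m \to {\cal F}_{mr}$ which commutes with the actions $*$.

As $de$ is prime to $p$, we can choose a positive multiple $r$ of $e$ such that
$$n := der + 1 \equiv 0 \pmod p .$$
From now on we put ${\cal E} = {\cal E}_{er}$.

\step{Step 3. A section over $Y$.}

By the hypothesis at the generic point of $Y$, the torsor $\xi^*{\cal F}_e$ has
a section $\nu$ over a dense open subset $Y_0$ of $Y$. Put $s = \pi_r \circ \nu$,
and view it as a section of $\xi^*{\cal E}$. Let $g \in G(k)$, and suppose that
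$y$ and $gy$ are in $Y_0(k)$. Then $g * \nu(y) = \nu(gy)\,t$ for some
$t \in T_{gy}(k)$. Applying $\pi_r$ and (4), we obtain
$$g \cdot s(y) = s(gy)\, t^r g, \qquad t^r \in RG(k). \leqno{(5)}$$
The last inclusion holds because $e$ divides $r$ and kills $T_{gy}(k)/R$.

\step{Step 4. The torsor ${\cal E}$ is trivial over a dense open subset $U$ of
$\g^{\reg}$.}

Choose $y_0 \in Y_0(k)$ and put $x_0 = \xi(y_0)$. The fibre of ${\cal E}$ at
$x_0$ has the $k$-point $s(y_0)$. Let $F = k(\g)$, and let $\eta \in \g(F)$ be
the generic point. By 1.4, the lines which join $x_0$ to a non-regular element
lie in a proper closed subset of $\g$. So the affine line through $x_0$ and
$\eta$ is contained in $\g^{\reg}_F$. By Theorem 1.5 the fibres of ${\cal E}$
at $x_0$ and at $\eta$ are isomorphic over $F$. Thus the generic fibre is
trivial.

\step{Step 5. Conclusion.}

Fix a section $\varepsilon$ of ${\cal E}$ over $U$. For $g \in G(k)$ define a
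morphism $\rho_g : U \cap g^{-1}U \to G$ by
$$g \cdot \varepsilon(x) = \varepsilon(gx)\,\rho_g(x).$$
By Lemma 1.1, the class $\psi(g) = [\rho_g(x)] \in G(k)/R$ does not depend on
the $k$-point $x$. We compute it at two different points.

$a)$ {\it $\psi(g)$ is conjugate to $[g]$.} Since $\xi$ is dominant and $Y$ is
rational, we may shrink $Y_0$ so that $\xi(Y_0) \subset U$ and $Y_0$ is
isomorphic to an open subset of an affine space. Define $u : Y_0 \to G$ by
$s(y) = \varepsilon(\xi(y))\,u(y)$. Take a $k$-point $y$ of
$Y_0 \cap g^{-1}Y_0$. Then (5) becomes
$$\rho_g(\xi(y)) = u(gy)\, t^r g\, u(y)^{-1}.$$
We have $[t^r] = 1$, and $[u(gy)] = [u(y)]$ by Lemma 1.1. This proves $a)$.

$b)$ {\it Every class contains an element $g$ such that $\psi(g)$ is an $n$-th
power.} Consider the pairs $(g,x)$, where $g \in G$ is regular semisimple and
$gx = x$. They form a vector bundle over the set of regular semisimple elements
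of $G$, and this bundle dominates $\g$. So the elements $g$ whose fibre meets
$U$ form a dense open subset of $G$. By Lemma 1.1 it meets every R-equivalence
class. For such a $g \in G(k)$, choose $x \in U(k)$ with $gx = x$. Then
$g \in J_x(k)$. Write $j(g)\varepsilon(x) = \varepsilon(x)h$ with $h \in G(k)$.
By (3), we have $\rho_g(x) = h^n$.

From $a)$ and $b)$, every element of $G(k)/R$ is an $n$-th power, hence a
$p$-th power. By iteration it is a $p^i$-th power for every $i$. Since
$G(k)/R$ has finite exponent by 1.3, every element has order prime to $p$.
\halm

\st{3.2. Remark.} The description of $\g^{\reg}$ modulo $G$ by torsors under
the regular centralizer is the one used in the theory of the Hitchin fibration
[N]. In these terms, ${\cal E}$ is obtained by multiplying such a torsor by
$n$. The map $\psi$ is analogous to the unstable Adams operations on
classifying spaces of compact Lie groups.

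\section{An application to exceptional groups}

\st{4.1. Theorem.} {\it Let $G$ be an absolutely almost simple $k$-group of
type $^{3,6}\D_4$, $\E_6$, $\E_7$ or $\E_8$. Assume that $G$ is isotropic over
an extension $L/k$ of degree at most $2$.

$1)$ If the semisimple anisotropic kernel of $G_L$ is not of type $2\A_2$,
$\A_5$, $\E_6$ or $\E_7$, then every element of $G(k)/R$ has square $1$. In
particular $G(k)/R$ is commutative.

$2)$ If $G$ is of type $\E_8$, then, whatever the anisotropic kernel, the
exponent of $G(k)/R$ divides $6$. In particular $G(k)/R$ is locally finite.}

\pf We first construct a variety $Y$ as in Theorem 3.1, by intersecting a
parabolic subgroup with its conjugate. For groups split by a quadratic
extension this device goes back to Weisfeiler [W].

Let ${\cal P}$ be the variety of conjugates of a minimal parabolic subgroup
$P_0$ of $G_L$, and let $I$ be the corresponding set of simple roots. The
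minimal parabolic $L$-subgroups of $G$ are all conjugate. This applies to the
Galois conjugate of $P_0$ and to an opposite of $P_0$. Hence ${\cal P}$ is
defined over $k$, and contains the opposites of its members. The $L$-variety
${\cal P}_L$ is rational, since it contains a big cell.

Put ${\cal Q} = R_{L/k}({\cal P}_L)$ if $L \ne k$, and
${\cal Q} = {\cal P} \times {\cal P}$ if $L = k$. This is a $k$-rational
$G$-variety. Its geometric points are the pairs $(P,P')$ of members of
${\cal P}$, and the opposite pairs form a dense open $k$-subvariety
${\cal Q}^\circ$. The Lie algebras of the Levi subgroups $P \cap P'$ form a
vector bundle over ${\cal Q}^\circ$, defined over $k$. Let $Y$ be the open
subset of this bundle given by
$$Y = \{(P,P',x) : x \in {\rm Lie}(P \cap P') \cap \g^{\rs}\},
\qquad \xi(P,P',x) = x .$$
Since $P \cap P'$ contains a maximal torus, $Y$ is non-empty and $\xi$ is
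dominant. Moreover $Y$ is rational and $\xi$ is equivariant.

Let $y = (P,P',x) \in Y(F)$. The subgroup $P$ is defined over an extension
$F'/F$ of degree at most 2, and it contains $T_y$. So the Galois group of $F'$
acts on $X_*(T_y)$ and on $X_*(T_y/Z)$ through $\Lambda_I$. Each of these
lattices is $Q^\vee$ or $P^\vee$, because a group of one of our types is either
simply connected or adjoint.

Suppose that $I$ and an odd prime $p$ satisfy one of the conditions of
Proposition 2.3. Apply Lemma 2.1 with $X'$ the sublattice found there and $r$
its index. We find that the three groups in Theorem 3.1 have no $p$-torsion
over $F'$. By 1.2 the same is true over $F$. They are therefore killed by the
part $e$ of $|\Aut(\Phi)|$ which is prime to $p$. By Theorem 3.1, $G(k)/R$ has
no element of order $p$.

1) In type $^{3,6}\D_4$, the group $G_L$ is still trialitarian, so condition
$b)$ of 2.3 holds. For isotropic groups of the other types, the non-empty sets
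$I$ in the tables of [Ti] are the following:
$$\begin{array}{ll}
\E_6 : & \D_4,\ \A_3,\ 2\A_2,\ \A_5;\\
\E_7 : & \D_6,\ \D_5 + \A_1,\ \D_4 + \A_1,\ \D_4,\ 3\A_1,\ \E_6;\\
\E_8 : & \D_7,\ \D_6,\ \D_4,\ \E_6,\ \E_7.
\end{array}$$
Under our assumption condition $a)$ holds. So $G(k)/R$ has no torsion of odd
order. By 1.3, each of its elements then comes from the 2-primary part of some
$T(k)/R$, and this is killed by 2 by Proposition 2.2.

2) Condition $c)$ shows that $G(k)/R$ has no element of prime order $p \ge 5$.
The bound on the exponent follows from 1.3 and 2.2. Groups of exponent dividing
6 are locally finite by a theorem of Hall [H]. \halm

\st{4.2. Corollary.} {\it Let $G$ be an absolutely almost simple $k$-group.
Then $G(k)/R$ is an elementary abelian $2$-group in each of the following
cases.

$1)$ $G$ is of type $^{3,6}\D_4$, $\E_6$, $\E_7$ or $\E_8$, and is quasi-split
over a quadratic extension.

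$2)$ $G$ is of type $\E_6$ and is split by an extension of degree prime to $3$.

$3)$ $G$ is of type $\E_7$, has trivial Tits algebras, and is split by an
extension of degree prime to $3$.

$4)$ $G$ is of type $^{3,6}\D_4$, $\E_7$ or $\E_8$, and $k$ is the function
field of a surface over ${\bf R}$.}

\pf Case 1) is immediate.

2) Let $L$ be the extension of degree at most 2 over which $G$ becomes an inner
form. The Tits class of $G_L$ is killed by 3 and by an integer prime to 3, so
it is trivial. Thus the simply connected covering of $G_L$ is the group of norm
isometries of an Albert algebra (see [Ga]). An Albert division algebra remains
a division algebra over every extension of degree prime to 3, since this
property is detected by its invariant modulo 3 [R]. So our algebra is reduced.
Then $G_L$ is split, or has anisotropic kernel of type $\D_4$.

3) The map $\H^1(k, \E_6 \rtimes \mu_4) \to \H^1(k,\E_7)$ is surjective, the
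groups $\E_6$ and $\E_7$ being split and simply connected [Ga]. Hence, over an
extension $L$ of degree at most 2, $G$ has a parabolic subgroup whose Levi
subgroup has a derived group of inner type $\E_6$. This derived group is split
by an extension of degree prime to 3, so it is isotropic by the proof of 2).
Therefore the anisotropic kernel of $G_L$ is not of type $\E_6$.

4) The field $L = k(\sqrt{-1})$ is the function field of a complex surface. An
anisotropic semisimple $L$-group has only factors of type $\A$, by [CGP] and,
for type $\E_8$, by [JHS]. So $G_L$ is isotropic, and by the list above none of
the excluded kernels occurs. \halm

\section{An example of type $\E_8$}

A torus split by a quadratic extension is rational. The same is not true for
the groups of Corollary 4.2, 1).

\st{5.1. Theorem.} {\it Over $K = {\bf C}(t_1, \dots, t_9)$ there is a group
$G$ of type $\E_8$, split by a quadratic extension, such that $G(K)/R$ has
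exponent exactly $2$. In particular $G$ is not retract rational.}

\medskip
Let $H$ be the complex group of type $\E_8$, with Lie algebra $\mathfrak h$.
Let $T$ be a maximal torus of $H$ and $T[2]$ its 2-torsion subgroup. Let
$\theta \in H$ be a Chevalley involution, which acts on $T$ by inversion. We
use the well-known subgroup
$$A = T[2] \times \langle \theta \rangle \simeq ({\bf Z}/2)^9 .$$

\st{5.2. Lemma.} {\it The centralizer $Z_H(A)$ is equal to $A$. If
$A' \subset A$ has index at most $2$, then $A \cap Z_H(A')^\circ \subset T[2]$.}

\pf In the root lattice of $\E_8$ no root is divisible by 2, and two roots are
congruent modulo 2 only if they are equal or opposite. So the eigenspaces of
$A$ in $\mathfrak h$ are ${\rm Lie}(T)$ and, for each pair $\pm\alpha$, the two
eigenlines of $\theta$ in $\mathfrak h_\alpha \oplus \mathfrak h_{-\alpha}$.
Their characters are non-trivial and distinct.

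An element which centralizes $T[2]$ normalizes $Z_H(T[2])^\circ = T$. Its image
in $W$ is trivial modulo 2, hence is $\pm 1$. If it also commutes with
$\theta$, it lies in $A$. This proves the first assertion, and the second one
when $A' = A$.

If $A'$ has index 2, the Lie algebra of $Z_H(A')$ is zero or is one of the
above eigenspaces. So $Z_H(A')^\circ$ is contained in $T$ or in the subgroup
${\rm SL}_2$ of a root. In both cases it centralizes a non-trivial subtorus of
$T$. No element of $\theta T[2]$ does so. \halm

\medskip\noindent{\it Proof of Theorem 5.1.}
Let $A$ act on $V = {\bf C}^9$ diagonally, by nine independent characters. Put
$K' = {\bf C}(V)$, so that $K'^A \simeq K$. Let $G$ be the twist of $H$ by the
homomorphism ${\rm Gal}(K'/K) = A \subset H$. Over the quadratic extension
$K'^{\,T[2]}$ of $K$ this cocycle takes values in $T$, so $G$ is split there.
Since $\theta$ centralizes $A$, it belongs to $G(K)$. By Corollary 4.2 it is
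enough to show that $\theta \notin RG(K)$. The last assertion of the theorem
then follows from Lemma 1.1.

Assume that $\theta \in RG(K)$. Let $\bar H$ be the wonderful compactification
of $H$ [DP], on which $A$ acts by conjugation. It is smooth and projective. By
assumption there is a $K'$-morphism $f : {\bf P}^1 \to \bar H$ with
$$f(0) = 1, \qquad f(1) = \theta, \qquad {}^a\!f = afa^{-1} \quad (a \in A),$$
where ${}^a\!f$ is the Galois conjugate of $f$.

Consider the coarse moduli space of stable maps to $\bar H$, of genus 0 and
with two marked points, in the homology class of $f$. It is projective [FP].
Let ${\cal M}$ be the closed subset on which the marked points are mapped to 1
and $\theta$. Then $f$ defines an $A$-equivariant rational map from $V$ to
${\cal M}$. The abelian group $A$ fixes the smooth point $0 \in V$. By the
going-down theorem of Koll\'ar and Szab\'o ([RY], Appendix, Proposition A.2),
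$A$ fixes a point of ${\cal M}$. Let $f_0 : C \to \bar H$ be the corresponding
stable map.

Let $\tilde A$ be the group of pairs $(a,\varphi)$, where $a \in A$ and
$\varphi$ is an automorphism of the marked curve $C$ such that
$f_0 \circ \varphi = af_0a^{-1}$. This group is finite and maps onto $A$. The
curve $C$ is a tree of projective lines. Let $C_1, \dots, C_l$ be the chain of
components which joins the marked points. Let $c_0$ and $c_l$ be the marked
points, and $c_i = C_i \cap C_{i+1}$ for $0 < i < l$. The group $\tilde A$
preserves each $C_i$ and fixes each $c_i$. So the points $h_i = f_0(c_i)$ are
fixed by $A$.

Each boundary divisor of $\bar H$ maps equivariantly to a flag variety $H/P$
with $P \ne H$. A finite subgroup of $P$ lies in a Levi subgroup, so its
centralizer is infinite. By Lemma 5.2, $A$ has therefore no fixed point on the
boundary, and all the $h_i$ lie in $Z_H(A) = A$.

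Since $\tilde A$ fixes two distinct points of $C_i$, it acts on $C_i$ through a
cyclic group. Hence $f_0(C_i)$ is fixed pointwise by a subgroup $A_i \subset A$
with cyclic quotient, that is, of index at most 2. The fixed locus of $A_i$ in
$\bar H$ is smooth, so its connected component containing $f_0(C_i)$ is
irreducible. The intersection of this component with $H$ is then an irreducible
subset of $Z_H(A_i)$, and it contains $h_{i-1}$ and $h_i$. By Lemma 5.2,
$$h_{i-1}^{-1}h_i \in A \cap Z_H(A_i)^\circ \subset T[2].$$
As $h_0 = 1$ and $h_l = \theta$, we obtain $\theta \in T[2]$, a contradiction.
\halm

\section{Remarks and problems}

\st{6.1.} Step 1 of the proof of Theorem 3.1 shows the limit of the method. It
can remove the $p$-torsion only if $G$ is quasi-split over an extension of
degree prime to $p$. For $p = 3$ this fails when the anisotropic kernel of
$G_L$ is of type $2\A_2$ or $\E_6$. On the other hand, quadratic isotropy was
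used only to construct the variety $Y$. This suggests the following.

\st{Problem 1.} {\it Let $G$ be a semisimple $k$-group which is split by an
extension of degree prime to $p$. Can $G(k)/R$ have an element of order $p$?}

\st{6.2.} For the groups of Theorem 4.1, $G(k)/R$ is locally finite. So the
finiteness problem of [T] is, for these groups, a question of finite
generation. By Theorem 5.1 the following special case is not vacuous.

\st{Problem 2.} {\it Let $G$ be a group of type $\E_8$ over a finitely
generated field $k$, split by a quadratic extension. Is the ${\bf F}_2$-vector
space $G(k)/R$ of finite dimension?}

\end{document}
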